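\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HHH}{H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ul}{\underline}


\begin{document}

\title[Maximal ranks for finite group schemes]
{A direct proof of the maximal rank theorem for finite group schemes}
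\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finite dimensional module for a finite group scheme $G$ over an
arbitrary field of characteristic $p$, and let $1\le j<p$. Friedlander and
Pevtsova proved that if $M$ has maximal $j$-rank at a $\pi$-point $\alpha$, then it has
maximal $j$-rank at every $\pi$-point specializing to $\alpha$. We give a short proof by
constructing a finite dimensional module which is free at exactly the $\pi$-points
of maximal $j$-rank. The proof uses neither the cohomology of $G$, nor one-parameter
subgroups, nor any result on the structure of $\Pi(G)$. It also shows that the
non-maximal rank varieties are closed, and it yields the theorem of Friedlander,
Pevtsova and Suslin on maximal Jordan types.
\end{abstract}

\maketitle

\section{Introduction}

Carlson's rank varieties \cite{C} probe a module for an elementary abelian $p$-group by
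restricting it to copies of $k[t]/t^p$ inside the group algebra. The $\pi$-points of
Friedlander and Pevtsova \cite{FP1}, \cite{FP2} extend this method to every finite group
scheme $G$. Equivalence of $\pi$-points records only whether such restrictions are free,
and finer data can differ at equivalent $\pi$-points. Friedlander, Pevtsova and Suslin
\cite[4.10]{FPS} discovered that a Jordan type which is maximal does not suffer from this
ambiguity. The corresponding statement for the rank of a single power $t^j$ is the key
theorem of \cite{FP}, where it is Theorem 3.6 of the published version: \emph{if a module
$M$ has maximal $j$-rank at $\alpha_K$, then it has the same $j$-rank at every $\beta_L$
which specializes to $\alpha_K$}. The generalized support varieties $\Gamma^j(G)_M$ owe
their existence to this theorem.

The proof in \cite{FP}, the only one we know in this generality, consists of
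modifications to the first four sections of \cite{FPS}. After a theorem on commuting
matrices, it treats in turn elementary abelian groups, abelian group schemes,
infinitesimal group schemes, and general finite group schemes. The last two steps draw on
the theory of one-parameter subgroups \cite{SFB1}, \cite{SFB2} and on the description of
the space $\Pi(G)$ of classes of $\pi$-points in \cite{FP2}. These rest in turn on
finite generation and detection theorems for the cohomology of $G$.

In this paper we work directly from the definition of specialization. We write down a
finite dimensional $kG$-module $N$ which is free at a $\pi$-point if and only if $M$ has
maximal $j$-rank there. Specialization is defined by freeness of finite dimensional
modules, so the theorem follows at once, and so does the fact that $\Gamma^j(G)_M$ is
closed. The existence of such an $N$ is equivalent to these two known results; what we
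contribute is its construction. Beyond basic facts on finite group schemes, the argument
needs only Serre's theorems on coherent sheaves on a projective scheme.

Section \ref{recollect} lists the definitions and the standard facts that we use.
Section \ref{abelian} deals with one abelian subgroup scheme. Its results are essentially
known. Lemma \ref{det} is the one-variable case of \cite[3.2]{FP}, which comes from
\cite[\S1]{FPS}; for the special case concerning freeness see \cite{C},
\cite[2.2]{FP1}, \cite{O}. We prove it by computing one determinant.

In Section \ref{induced} we compare two subgroup schemes by filtering $KG$ by double
cosets. This one step replaces both the infinitesimal and the general case of the
earlier proof. It is a form of Mackey's formula; related filtrations and formulas for finite
group schemes are in Voigt \cite[\S\S8--9]{V} and Karagiannis--Symonds \cite[\S3.6]{KS}.

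In Section \ref{arbitrary} we assemble induced modules into a vector bundle on a projective
scheme of subgroups, and obtain $N$ from global sections. Our parameter scheme is
modelled on the varieties of elementary subalgebras of Carlson, Friedlander and Pevtsova
\cite{CFP}. The fibres of the bundle are variants of the point modules used by Benson,
Iyengar, Krause and Pevtsova \cite{BIKP}. No result of the papers discussed in this
introduction is assumed in the proofs.

\section{Recollection of $\pi$-points and finite group schemes}
\label{recollect}

We fix a field $k$ of characteristic $p>0$, a finite group scheme $G$ over $k$ with group
algebra $kG=k[G]^\#$, a finite dimensional $kG$-module $M$, and an integer $j$ with
$1\le j<p$. Here $\#$ denotes the linear dual. Augmentations are written $\epsilon$, and
$I_C$, $I_B$ denote the augmentation ideals of a group algebra $KC$ and of an augmented
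algebra $B$.

An operator $x$ with $x^p=0$ \emph{acts freely} on a $K$-vector space $V$ if it makes $V$ a
free $K[t]/t^p$-module. For $V$ finite dimensional, the rank of $x^{p-1}$ is at most
$(\dim V)/p$, with equality exactly when $x$ acts freely.

\begin{defn}[\cite{FP2}, \cite{FP}]
A \emph{$\pi$-point} of $G$ is a flat map of $K$-algebras $\alpha_K:K[t]/t^p\to KG$, for
some field extension $K/k$, which factors through $KC$ for a unipotent abelian subgroup
scheme $C\subset G_K$. We call $\alpha_K(t)$ a \emph{$\pi$-element}.

A $\pi$-point $\beta_L$ \emph{specializes} to $\alpha_K$ if, for every finite dimensional
$kG$-module $N$, freeness of $\alpha_K^*(N_K)$ implies freeness of $\beta_L^*(N_L)$. They
are \emph{equivalent} if each specializes to the other. The closed subsets of the space
$\Pi(G)$ of equivalence classes are the supports
$\Pi(G)_N=\{[\alpha_K] \mid \alpha_K^*(N_K)\text{ is not free}\}$ of finite dimensional
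modules.
\end{defn}

We assume that $G$ has a $\pi$-point, since otherwise there is nothing to prove. For
$x\in KG$, write $\rk_j(x)$ for the rank of $x^j$ on $M_K$. Let $\rho$ be the largest value
of $\rk_j$ on $\pi$-elements, over all fields. We call $x$ \emph{maximal} if
$\rk_j(x)=\rho$. Thus $\alpha_K$ is of \emph{maximal $j$-rank for $M$} precisely when
$\alpha_K(t)$ is maximal.

\begin{ex}[{\cite[2.3]{FPS}}]
Let $p>2$, let $kG=k[x,y]/(x^p,y^p)$ and let $M=kG/(x-y^2)$. The $\pi$-elements $x$ and $x-y^2$
define equivalent $\pi$-points, yet only the second acts as zero on $M$. So ranks that are not
maximal do depend on the representative.
\end{ex}

Enlarging $K$ affects neither ranks nor freeness. \emph{Until the statement of
Theorem \ref{gen}, $K$ denotes an algebraically closed extension of $k$.}

A \emph{truncated polynomial algebra} is an algebra
$B=K[u_1,\dots,u_m]/(u_1^p,\dots,u_m^p)$. By a dimension count, any lift of a basis of
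$I_B/I_B^2$ can serve as the $u_i$. In particular, each element of
$I_B\setminus I_B^2$ acts freely on $B$.

We use four standard facts about finite group schemes over $K$.
\begin{enumerate}
\item[(F1)] If $C$ is a subgroup scheme of $H$, then $KH$ is free as a left and as a right
$KC$-module \cite{NZ}.
\item[(F2)] A finite dimensional commutative Hopf algebra in which $x^p=0$ for all $x$ in
the augmentation ideal is a truncated polynomial algebra \cite[14.4]{W}.
\item[(F3)] A Hopf ideal in a commutative and cocommutative Hopf algebra is generated by
the augmentation ideal of a Hopf subalgebra. That is, a closed subgroup of a commutative
affine group scheme is the kernel of a quotient map \cite[16.3]{W}.
\item[(F4)] If $H$ acts on a finite $K$-scheme $X$ and $g\in X(K)$ has stabilizer $H_g$,
then the orbit map identifies $H/H_g=\Spec K[H]^{H_g}$ with a closed subscheme of $X$
\cite[III, \S3, 5.2]{DG}.
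\end{enumerate}

By (F1), if $C\subset G_K$ is unipotent abelian, then $x\in KC$ with $x^p=0$ is a
$\pi$-element if and only if it acts freely on $KC$, or equivalently on $KG$.

\section{Maximal $j$-rank for abelian group schemes}
\label{abelian}

All the linear algebra that we need is in the following lemma.

\begin{lemma}
\label{det}
Let $x,y,d$ be commuting endomorphisms of a finite dimensional $K$-vector space $V$, with
$d$ nilpotent, and let $i\ge1$. If $\rk(x+cy)^i\le\rk x^i$ for all $c\in K$, then
$\rk(x+dy)^i=\rk x^i$.
\end{lemma}

\begin{proof}
Let $R=K[[\lambda]]$, let $Q$ be the cokernel of $(x+\lambda y)^i$ on $V\otimes R$, and put
$q=\dim V-\rk x^i$. Then $\dim Q/\lambda Q=q$. As $K$ is infinite, the hypothesis says that
$Q$ has rank at least $q$ over $R$. Hence $Q$ is free of rank $q$. The endomorphism of $Q$
induced by $d$ is nilpotent, so $\det(\lambda-d\mid Q)=\lambda^q$ and
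$\dim Q/(\lambda-d)Q=q$. On the other hand, $(V\otimes R)/(\lambda-d)\simeq V$, with $\lambda$
acting as $d$. So $Q/(\lambda-d)Q$ is the cokernel of $(x+dy)^i$ on $V$.
\end{proof}

\begin{lemma}
\label{perturb}
Let $\Lambda$ be a commutative $K$-algebra with nilradical $\fm$, let $J$ be an ideal whose
elements have zero $p$-th power, and let $V$ be a finite dimensional $\Lambda$-module. Let
$x,x'\in J$ be congruent modulo $\fm J$.
\begin{enumerate}
\item If $\rk x^i\ge\rk y^i$ on $V$ for all $y\in J$, then $\rk (x')^i=\rk x^i$.
\item $x$ acts freely on $V$ if and only if $x'$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x'-x=\sum d_sy_s$ with $d_s\in\fm$ and $y_s\in J$, and add these terms to $x$ one at a
time. By Lemma \ref{det}, each step preserves the rank of the $i$-th power, and hence
preserves the hypothesis of (1). This proves (1), and (2) follows on taking $i=p-1$.
\end{proof}

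We call a subgroup scheme $E\subset G_K$ \emph{elementary} if $KE$ is commutative and
$x^p=0$ for all $x\in I_E$. (The word is often used more narrowly.) By (F2), $KE$ is then a
truncated polynomial algebra.

\begin{prop}
\label{ab}
Let $C\subset G_K$ be a unipotent abelian subgroup scheme. Put $\fm=I_C$ and
$J=\{x\in KC\mid x^p=0\}$, so that $J=I_C$ and $\fm J=I_C^2$ when $C$ is elementary.
\begin{enumerate}
\item There is an elementary subgroup scheme $E\subset C$ with $J=I_E+\fm J$.
\item An element $x\in J$ is a $\pi$-element if and only if $x\notin\fm J$.
\item We have $\rk_j\le\rho$ on $J$, and whether $x\in J$ is maximal depends only on its class
modulo $\fm J$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The ideal $J$ is the kernel of the Frobenius map of $KC$, and so is a Hopf ideal because $K$
is perfect. By (F3), $J=I_E\cdot KC$ for a subgroup scheme $E\subset C$. Thus $J=I_E+\fm J$,
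and $E$ is elementary since $I_E\subset J$.

(2) We apply Lemma \ref{perturb}(2) to $V=KG$. If $x\in\fm J$, then $x$ is congruent to $0$,
which does not act freely. Otherwise $x$ is congruent to an element of
$I_E\setminus I_E^2$, which acts freely on $KE$ and hence on $KG$.

(3) We may assume $J\ne0$. Then $\fm J\ne J$, so the $\pi$-elements are Zariski dense in $J$.
The condition $\rk_j\le\rho$ is closed and therefore holds on all of $J$. Now apply
Lemma \ref{perturb}(1) to $V=M_K$.
\end{proof}

Proposition \ref{ab} and Lemma \ref{perturb}(2) give the following reduction.
\begin{equation}
\label{reduce}
\parbox{0.85\textwidth}{A $\pi$-element may be replaced by one lying in $I_E$, with $E$
elementary, without changing whether it is maximal or on which finite dimensional
$KG$-modules it acts freely.}
\end{equation}

\section{Modules induced from elementary subgroup schemes}
\label{induced}

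For a finite group, $KG$ is the direct sum of the spans of the double cosets of two subgroups.
For group schemes and unipotent subgroups, a filtration survives.

\begin{lemma}
\label{mackey}
Let $C,D\subset G_K$ be unipotent subgroup schemes. The $(KC,KD)$-bimodule $KG$ has a finite
filtration in which each quotient has the form
$$KC^g\otimes_{KS}KD,\qquad g\in G(K),\quad C^g=g^{-1}Cg,\quad S=C^g\cap D,$$
with $x\in KC$ acting as $g^{-1}xg$.
\end{lemma}

\begin{proof}
Let $H=C\times D$ act on $G_K$ by $(c,d)\cdot g=cgd^{-1}$. Choose a maximal chain of $H$-stable
ideals in $K[G]$, and let $F$ be one of its quotients. Since $H$ is unipotent, $F$ contains
an $H$-fixed vector $v\neq0$. The map $K[G]\to F$, $f\mapsto fv$, is $H$-equivariant, and it
is onto because the chain is maximal. Thus $F\simeq K[X]$ for a non-empty $H$-stable
closed subscheme $X\subset G_K$. Again by maximality, $X$ has no smaller non-empty $H$-stable closed
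subscheme. Pick $g\in X(K)$. By (F4), $X\simeq H/H_g$, where
$H_g=\{(gsg^{-1},s)\mid s\in S\}$.

Dually, $KG$ is filtered with quotients $(K[H]^{H_g})^\#=KH\otimes_{KH_g}K$. Conjugation on
the factor $KC$ and the antipode on the factor $KD$ identify this with $KC^g\otimes_{KS}KD$.
\end{proof}

The next proposition is the only place where two different subgroup schemes are compared.

\begin{prop}
\label{fibre}
Let $D\subset G_K$ be elementary, and let $\psi:KD\to B$ be an algebra map to a truncated
polynomial algebra. Suppose that
$$W=\{x\in I_D\mid\psi(x)\in I_B^2\}$$
contains no maximal element. Then every maximal $\pi$-element $a\in KG$ acts freely on
$KG\otimes_{KD}B$.
\end{prop}

\begin{proof}
By (\ref{reduce}) we may assume that $a\in I_C$ with $C$ elementary. The quotients in
Lemma \ref{mackey} are free right $KD$-modules by (F1). Hence $KG\otimes_{KD}B$ is filtered by the
modules $KC^g\otimes_{KS}B$, and it suffices to show that $a$ acts freely on each of them.
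Conjugation preserves maximality, so we rename $C^g$ and $g^{-1}ag$ as $C$ and $a$.

The group scheme $S=C\cap D$ is elementary. Proposition \ref{ab}(2), applied to $S$ and to $C$,
shows that $I_S/I_S^2\to I_C/I_C^2$ is injective. Consequently
$KC=KS[z_1,\dots,z_\ell]/(z_i^p)$ for suitable $z_i\in I_C$, and
$$B':=KC\otimes_{KS}B=B[z_1,\dots,z_\ell]/(z_i^p)$$
is a truncated polynomial algebra. Write $a\equiv c+\sum\lambda_iz_i$ modulo $I_C^2$, with
$c\in I_S$ and $\lambda_i\in K$. Then $a$ acts on $B'$ as multiplication by an element congruent
to $\psi(c)+\sum\lambda_iz_i$ modulo $I_{B'}^2$.

If this element lay in $I_{B'}^2$, we would have $c\in W$ and all $\lambda_i=0$. Then
$c\equiv a$ modulo $I_C^2$, so $c$ would be maximal by Proposition \ref{ab}(3), contrary
to hypothesis. The element therefore lies outside $I_{B'}^2$, and acts freely.
\end{proof}

\section{Maximal $j$-rank for arbitrary finite group schemes}
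\label{arbitrary}

We now let the pair $(KD,W)$ of Proposition \ref{fibre} vary. These pairs form a
\emph{projective} scheme over $k$, and this is what will make $N$ finite dimensional and
defined over $k$.

\begin{defn}
\label{Z}
Consider the pairs $(A,W)$ of subspaces of $KG$ such that
\begin{enumerate}
\item[(i)] $A=KD$ for an elementary subgroup scheme $D\subset G_K$;
\item[(ii)] $I_D^2\subset W\subset I_D$;
\item[(iii)] $W$ contains no maximal element.
\end{enumerate}
Condition (i) says that $A$ is a commutative Hopf subalgebra on which $x^p=\epsilon(x)^p$.
Given (i) and (ii), Proposition \ref{ab}(3) shows that (iii) means that the $\rho\times\rho$
minors of $x^j$ on $M_K$ vanish identically for $x\in W$. These are closed conditions, defined
over $k$, on a finite disjoint union of products of two Grassmannians of $kG$. We let $Z$ be
the reduced projective $k$-scheme that they define. It carries tautological bundles
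$\cW\subset\cA\subset kG\otimes\cO_Z$, and $\cA$ is a bundle of Hopf algebras.
\end{defn}

\begin{lemma}
\label{psi}
There are a globally generated ample line bundle $\cL$ on $Z$, a bundle $\cB$ of truncated
polynomial algebras whose augmentation ideal $\cI$ is globally generated, and a map of augmented
$\cO_Z$-algebras $\psi:\cA\to\cB$, such that at each $z=(KD,W)\in Z(K)$
$$W=\{x\in I_D\mid \psi_z(x)\in \cI_z^2\}.$$
Here and below a subscript $z$ denotes the fibre at $z$.
\end{lemma}

\begin{proof}
Let $\Phi\subset\cA^\vee$ be the subbundle of linear forms vanishing on $1$ and on $\cW$. By
(ii), its local sections $\varphi$ satisfy
$\varphi(xy)=\varphi(x)\epsilon(y)+\epsilon(x)\varphi(y)$. In other words, they are primitive
in the dual Hopf algebra $\cA^\vee$. Choose a very ample $\cL$ such that $\Phi\otimes\cL$ is
generated by global sections $\xi_1,\dots,\xi_m$ \cite[II.5.17]{H}. Let $\cB$ be the quotient of
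$\Sym(\cL^{\oplus m})$ by the $p$-th powers of the elements of degree one. Its augmentation
ideal is a direct sum of positive powers of $\cL$, so it is globally generated.

Using the $i$-th summand of $\cL^{\oplus m}$, regard $\xi_i$ as a section of
$\cA^\vee\otimes\cB$. After a local trivialization of $\cL$ we have
$\cB=\cO_Z[u_1,\dots,u_m]/(u_i^p)$ and $\xi_i=\varphi_iu_i$, where the $\varphi_i$ generate
$\Phi$. Since $\varphi_i$ is primitive and $u_i^p=0$, the binomial theorem shows that
$\sum_{e<p}\xi_i^e/e!$ is group-like over $\cB$. Hence so is
$$\psi=\prod_{i=1}^m\ \sum_{e=0}^{p-1}\frac{\xi_i^e}{e!},$$
which is to say that $\psi$ is an algebra map $\cA\to\cB$. Finally,
$\psi(x)\equiv\epsilon(x)+\sum_i\varphi_i(x)u_i$ modulo $\cI^2$, which gives the asserted
description of $W$.
\end{proof}

Set
$$\cF=(kG\otimes\cO_Z)\otimes_{\cA}\cB .$$
This coherent sheaf has commuting actions of $kG$ on the left and of $\cB$ on the right. Its
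fibre at $z=(KD,W)$ is $KG\otimes_{KD}\cB_z$. By (F1) the dimension of this fibre is locally
constant, so $\cF$ is a vector bundle on the reduced scheme $Z$. By Serre's vanishing theorem
\cite[III.5.2]{H}, there is $n\ge0$ such that $\cE=\cF^\vee\otimes\cL^n$ has no higher
cohomology. We define the finite dimensional left $kG$-module
\begin{equation}
\label{N}
N=\HHH^0(Z,\cE)^\#=\Hom_{\cO_Z}(\cF,\cL^n)^\#.
\end{equation}
If $Z$ is empty, then $N=0$.

\begin{thm}
\label{test}
A $\pi$-point $\alpha_K$ of $G$ is of maximal $j$-rank for $M$ if and only if
$\alpha_K^*(N_K)$ is free.
\end{thm}

\begin{proof}
We extend scalars to $K$ without changing the names of the sheaves. Cohomology commutes with
this extension, so $\cE$ has no higher cohomology on $Z_K$, and
$V=\Hom(\cF,\cL^n)=\HHH^0(Z_K,\cE)$ is the dual of $N_K$. Thus $a=\alpha_K(t)$ acts freely on
$N_K$ if and only if it acts freely on $V$.

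\smallskip
\emph{Suppose that $a$ is maximal.} By Proposition \ref{fibre} and Lemma \ref{psi}, $a$ acts
freely on the fibre of $\cF$, and hence of $\cE$, at every closed point of $Z_K$. Lifting a
$K[t]/t^p$-basis of a fibre and applying Nakayama's lemma, we see that $\cE$ is locally free over
$\cO_{Z_K}[t]/t^p$. Take a finite affine cover on whose members it is free. The augmented
\v Cech complex
$$0\to V\to \check C^0\to\dots\to \check C^d\to0$$
is exact, because $\cE$ has no higher cohomology, and each $\check C^i$ is a free
$K[t]/t^p$-module. The complex therefore splits, starting from the right. So $V$ is projective,
that is, free, over $K[t]/t^p$.

\smallskip
\emph{Suppose that $a$ is not maximal.} By (\ref{reduce}) we may assume that $a\in I_D$ with $D$
elementary. No scalar multiple of $a$ is maximal, so by Proposition \ref{ab}(3) the subspace
$W=Ka+I_D^2$ contains no maximal element. Thus $z=(KD,W)$ is a point of $Z(K)$, and
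$\psi_z(a)\in\cI_z^2$.

Let $\fn=\HHH^0(Z_K,\cI)$. Since $\fn$ surjects onto $\cI_z$, there is $w\in\fn^2$ with
$w(z)=\psi_z(a)$. Define an endomorphism $\theta$ of $\cF$ by $\theta(v)=av-vw$. The
commutative algebra $K[t]/t^p\otimes\HHH^0(Z_K,\cB)$ acts on $V$, with $t$ acting as $a$.
Apply Lemma \ref{perturb}(2) to its ideal $(t,\fn)$ and the elements $t$ and $t-w$. It
shows that $a$ acts freely on $V$ only if $\theta^*:f\mapsto f\circ\theta$ does.

Choose a section $s$ of $\cL^n$ with $s(z)\ne0$, and define $f_0\in V$ by
$$f_0(x\otimes y)=\epsilon(x)\epsilon(y)\,s .$$
Then $\theta^*f_0=0$, because $\epsilon(a)=0$ and $\epsilon(w)=0$. In the fibre
$\cF_z=KG\otimes_{KD}\cB_z$ we have
$$\theta(1\otimes1)=a\otimes1-1\otimes\psi_z(a)=0,$$
so everything in the image of $\theta^*$ vanishes on $1\otimes1\in\cF_z$. But $f_0$ does not
vanish there. Thus the kernel of $\theta^*$ is not contained in its image, and $\theta^*$ does
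not act freely.
\end{proof}

The theorem of Friedlander and Pevtsova \cite[3.6]{FP} follows, together with the closedness
assertion of \cite[4.5]{FP}. The fields $K$ and $L$ are once again arbitrary extensions of $k$.

\begin{thm}
\label{gen}
Let $G$ be a finite group scheme over $k$, let $M$ be a finite dimensional $kG$-module, and let
$1\le j<p$. If a $\pi$-point $\alpha_K$ is of maximal $j$-rank for $M$ and a $\pi$-point
$\beta_L$ specializes to $\alpha_K$, then
$$\rk(\alpha_K(t^j),M_K)=\rk(\beta_L(t^j),M_L).$$
Moreover, the classes of $\pi$-points that are not of maximal $j$-rank form a closed subset
$\Gamma^j(G)_M$ of $\Pi(G)$, namely the support of the module $N$ of (\ref{N}).
\end{thm}

\begin{proof}
Theorem \ref{test} holds for $\pi$-points over any field, since both of its conditions are
unchanged on passing to an algebraic closure. Hence $\alpha_K^*(N_K)$ is free. By the definition of
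specialization, $\beta_L^*(N_L)$ is free. By Theorem \ref{test} again, $\beta_L$ is of maximal
$j$-rank. The equality $\Gamma^j(G)_M=\Pi(G)_N$ restates Theorem \ref{test}.
\end{proof}

We finish with the theorem on Jordan types \cite[4.10]{FPS}. Recall that one Jordan type
\emph{dominates} another of the same dimension if the rank of $t^i$ on the first is at least
that on the second for every $i$. A type which is maximal for this partial order need not
maximize each rank separately, so the result is not a formal consequence of Theorem \ref{gen}.
The same construction proves it.

\begin{prop}
Let $\ul a$ be maximal among the Jordan types of $M$ at $\pi$-points of $G$. If
$\alpha_K^*(M_K)$ has type $\ul a$ and $\beta_L$ specializes to $\alpha_K$, then
$\beta_L^*(M_L)$ has type $\ul a$.
\end{prop}

\begin{proof}
Let $\rho_i$ be the rank of $t^i$ on $\ul a$, and now call a $p$-nilpotent element $x$ maximal if
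$\rk_i(x)\ge\rho_i$ for all $1\le i<p$. A $\pi$-element is then maximal exactly when it has type
$\ul a$. The proofs above use four properties of maximality.

Two are clear: maximality is invariant under conjugation, and multiples of a non-maximal element
are non-maximal. The third is that maximality of $x\in J$ depends only on its class modulo
$\fm J$, in the notation of Proposition \ref{ab}. To see this, let $J\ne0$ and let $x\in J$ be maximal. A
general element of $J$ is a $\pi$-element and maximizes every $\rk_i$ on $J$. Its type dominates
$\ul a$, and so equals $\ul a$. Hence $x$ too maximizes every $\rk_i$ on $J$, and
Lemma \ref{perturb}(1) applies for each $i$.

The fourth is that condition (iii) of Definition \ref{Z} is closed and defined over $k$. As $W$
is irreducible, (iii) holds if and only if, for some $i$, we have $\rk_i<\rho_i$ on all of $W$.
This is a finite union of such closed conditions. The proofs of Theorems \ref{test} and \ref{gen}
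therefore apply to the new notion of maximality.
\end{proof}

\end{document}
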